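# Homogenization of mineral dissolution through topological changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sharp-interface model of a porous solid dissolving in a viscous fluid. The pore walls move with a normal speed determined pointwise by the concentration, without surface tension, averaging or a prescribed grain shape. We construct solutions that continue through corners, break-up and disappearance of grains. We prove that, as the pore size tends to zero, they converge along subsequences to a Darcy-scale system. No periodicity is needed. For periodic and locally periodic media the limit is van Noorden's level-set model in the dissolution regime.

## 1. Introduction

Let $\Omega_\varepsilon(t)$ be the pore space of a medium with pore size $\varepsilon$, and let $u$ be the density of the solid minus the solute concentration. With $\nu$ the outer normal and $V$ the normal velocity of $\partial\Omega_\varepsilon(t)$, the pore-scale model without volume change is

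$$
\begin{aligned}
&\partial_tu+q\cdot\nabla u=\Delta u,\qquad -\varepsilon^2\Delta q+\nabla p=F,\qquad \operatorname{div}q=0&&\text{in }\Omega_\varepsilon(t),\\
&V=\varepsilon g(u),\qquad \partial_\nu u=-uV,\qquad q=0&&\text{on }\partial\Omega_\varepsilon(t).
\end{aligned}\tag{1}
$$

Van Noorden [18] upscaled this model by formal expansions. He obtained Darcy's law and a transport equation whose coefficients come from unit cells moving by a level-set equation. Justifying such limits is a main motivation for homogenization with evolving microstructure.

**Previous results.** Peter [19] proposed transforming the moving domain to a periodic one, and Wiedemann [21] proved that this commutes with two-scale convergence. For geometries that depend on the solution, the strongest results I know are the following.

- Gahn and Pop [12] and Wiedemann and Peter [22] treat periodic spheres whose radii follow the surface average of the reaction rate. A cut-off prevents contact and collapse. Gahn, Peter, Pop and Wiedemann [11] add Stokes flow.
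- Eden and Höfer [10] treat dilute, non-periodic spheres, with rates. They write that the problem in which the local normal velocity is determined by the reaction without averaging "seems currently out of reach".
- Eden [9] allows changes of shape in an osmosis model with surface tension and without flow. The result is local in time, and the interfaces must remain small normal graphs.

**What is new.** For dissolution we prove existence for (1) itself past singularities (Theorem A), and homogenization of every such solution in general non-periodic media (Theorem B). The concentration converges uniformly, and the pore walls are located up to $o(\varepsilon)$.

We work on a torus and do not treat precipitation, which the spherical models allow. With flow, some solid must survive near every point, as the Darcy scaling requires. Without flow, the time interval is arbitrary and the solid may vanish completely. We do not claim uniqueness for either problem.

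**Method.** No transformation to a fixed domain survives a change of topology. Instead, we use that a domain growing with speed bounded above and below keeps a John condition. This suffices for equicontinuity of $u$ up to the walls as $\varepsilon\to0$. All walls near a given point then move with nearly the same speed, so the pore space is locally close to a parallel set of the initial one.

Interior regularity of growing sets has been used for fronts coupled to a heat equation in the whole space [4, 6]. Here the equations are posed in the unknown domain.

## 2. Results

Let $n\ge2$. Sets and functions on $\mathbb T=\mathbb R^n/\mathbb Z^n$ are identified with their periodic lifts. The parameter $\varepsilon\le1$ runs through a sequence tending to $0$.

Let $L>0$ be the equilibrium value of $u$. The rate $g:[L,\infty)\to[0,\infty)$ is locally Lipschitz and nondecreasing, and vanishes exactly at $L$. We assume
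$$F\in L^\infty(\mathbb T)^n,\qquad u^0\in C(\mathbb T),\qquad m_0:=\min u^0>L,\qquad M:=\max u^0 .$$
Thus the fluid is initially undersaturated.

**Definition 2.1.** Let $\Lambda\ge1$. An open set $E\subset\mathbb R^n$ is *$\Lambda$-admissible* at scale $\varepsilon$ if $\operatorname{dist}(\cdot,E)\le\Lambda\varepsilon$ and any $x,y\in E$ are joined by a 1-Lipschitz curve $\gamma:[0,\ell]\to E$ with
$$\ell\le\Lambda(|x-y|+\varepsilon),\qquad \operatorname{dist}(\gamma(s),E^c)\ge\Lambda^{-1}\min\{s,\ell-s,\varepsilon\}.$$
Its complement is *thick* if every ball of radius $\Lambda\varepsilon$ contains a ball of radius $\varepsilon/\Lambda$ disjoint from $E$.

Let $\Omega^0_\varepsilon\subset\mathbb T$ be the initial pore space, and put
$$d_\varepsilon=\varepsilon^{-1}\operatorname{dist}(\cdot,\Omega_\varepsilon^0),\qquad \Omega^r_\varepsilon=\{d_\varepsilon<r\}\quad(r>0).$$
Fix $T>0$. We assume, uniformly in $\varepsilon$:

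- **(H1)** $\Omega^0_\varepsilon$ is $\Lambda$-admissible.
- **(H2)** $|B(x,\varepsilon)\cap\{\operatorname{dist}(\cdot,\partial\Omega^0_\varepsilon)<s\varepsilon\}|\le\Lambda s\varepsilon^n$ for all $x$ and $0<s\le1$.
- **(H3)** Either $F=0$, or $n\le3$ and there is $R>g(M)T$ such that every ball of radius $\Lambda\varepsilon$ contains a point where $d_\varepsilon\ge R$.

If $F=0$ we set $q=0$ and ignore all statements about flow.

**Definition 2.2.** A *solution* of (1) on $[0,T]$ is a triple $(\tau,q,u)$ with the following properties.

(a) The dissolution time $\tau:\mathbb T\to[0,T]$ is Lipschitz, and $\{\tau=0\}=\overline{\Omega^0_\varepsilon}$. We put $\Omega(t)=\{\tau<t\}$ for $t>0$, $\Omega(0)=\Omega^0_\varepsilon$, and $Q=\{(t,x):\tau(x)<t<T\}$.

(b) $q\in L^\infty(0,T;H^1(\mathbb T)^n)$, and $q(t)\in H^1_0(\Omega(t))^n$ is a weak solution of the Stokes system in (1).

(c) $u\in L^\infty(Q)\cap C(Q)$, $\nabla u\in L^2(Q)$, and for all $\varphi\in C_c^\infty([0,T)\times\mathbb T)$,
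$$\int_Q\big(-u\,\partial_t\varphi+(\nabla u-uq)\cdot\nabla\varphi\big)=\int_{\Omega^0_\varepsilon}u^0\varphi(0).\tag{2}$$

(d) $\inf u>L$, and $\varepsilon g(u)|\nabla\tau|=1$ on $\{0<\tau<T\}$ in the viscosity sense of Ishii [13]. That is, for $\phi\in C^1$,
$$\varepsilon g(u_*)|\nabla\phi(x)|\le1\ \text{ at local maxima }x\text{ of }\tau-\phi,\qquad \varepsilon g(u^*)|\nabla\phi(x)|\ge1\ \text{ at local minima}.$$
Here $u_*$ and $u^*$ are the lower and upper limits of $u$ at $(\tau(x),x)$ from within $Q$.

Since $V=1/|\nabla\tau|$, undersaturated classical solutions are solutions in this sense.

**Theorem A.** *Assume (H1)–(H3). For all sufficiently small $\varepsilon$, problem (1) has a solution on $[0,T]$. For every solution, and at every point $x\in\{0<\tau<T\}$ where $\tau$ is differentiable, $u$ has a limit at $(\tau(x),x)$ and*
$$\varepsilon\,g\big(u(\tau(x),x)\big)\,|\nabla\tau(x)|=1.\tag{3}$$

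By the coarea formula, the exact kinetic law therefore holds $\mathcal H^{n-1}$-almost everywhere on the wall, for almost every $t$.

We define the coefficients of a static sequence of open sets $E_\varepsilon$ by oscillating test functions, following Murat and Tartar [17]. Call $v_\varepsilon\in H^1(E_\varepsilon)$ *small* if $\|v_\varepsilon\|_2\to0$ and $\|\nabla v_\varepsilon\|_2$ is bounded. Call $\pi_\varepsilon\in L^2(E_\varepsilon)$ a *small pressure* if $\|\pi_\varepsilon\|_2\to0$ and $|\int\pi_\varepsilon\operatorname{div}v|\le C\varepsilon\|\nabla v\|_2$ for all $v\in H^1_0(E_\varepsilon)^n$. Weak limits below are in $L^2$.

- The *porosity* $\theta$ is the weak limit of $1_{E_\varepsilon}$.
- The *diffusivity* is $A(x)$ if for each $\xi\in\mathbb R^n$ there is a small $\phi_\varepsilon$ such that $\sigma_\varepsilon:=1_{E_\varepsilon}(\xi+\nabla\phi_\varepsilon)\rightharpoonup A\xi$ and $\int\sigma_\varepsilon\cdot\nabla v_\varepsilon\to0$ for all small $v_\varepsilon$.
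- The *permeability* is $K(x)$ if for each $\xi$ there are $w_\varepsilon\in H^1_0(E_\varepsilon)^n$ and a small pressure $\pi_\varepsilon$ such that $-\varepsilon^2\Delta w_\varepsilon+\nabla\pi_\varepsilon=\xi$ in $E_\varepsilon$, $w_\varepsilon\rightharpoonup K\xi$, and $\int p_\varepsilon\operatorname{div}w_\varepsilon\to0$ for all small pressures $p_\varepsilon$.

**Theorem B.** *Assume (H1)–(H3).*

*(i) Along a subsequence depending only on the initial geometry, $\Omega^r_\varepsilon$ has a porosity $\theta(x,r)$, a diffusivity $A(x,r)$ and, if $r<R$, a permeability $K(x,r)$, for every rational $r\ge0$. These are nondecreasing in $r$, the matrices are symmetric and elliptic, and $\theta$ is Lipschitz in $r$. We extend them to irrational $r$ by left limits.*

*(ii) Let $(\tau_\varepsilon,q_\varepsilon,u_\varepsilon)$ be any solutions along this subsequence. Then there are a further subsequence and a weak solution, with $u\in C([0,T]\times\mathbb T)\cap L^2(0,T;H^1)$ and $u>L$, of*
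$$
\begin{gathered}
\partial_t\big(\theta(x,r)u\big)=\operatorname{div}\big(A(x,r)\nabla u-uq\big),\qquad \partial_tr=g(u),\\
q=K(x,r)(F-\nabla p),\qquad\operatorname{div}q=0,\qquad u(0)=u^0,\quad r(0)=0,
\end{gathered}\tag{4}
$$
*such that*
$$\sup_{Q_\varepsilon}|u_\varepsilon-u|\to0,\qquad q_\varepsilon\rightharpoonup q,\qquad 1_{Q_\varepsilon}\nabla u_\varepsilon\rightharpoonup A(x,r)\nabla u.$$
*Moreover, for some $s_\varepsilon\to0$ and all $0<t\le T$,*
$$\{x:d_\varepsilon(x)<r(t,x)-s_\varepsilon\}\subset\Omega_\varepsilon(t)\subset\{x:d_\varepsilon(x)<r(t,x)+s_\varepsilon\}.\tag{5}$$

The hypotheses allow arbitrarily small grains and thin necks of solid. By (5), these disappear within the time interval covered, also when there is flow.

**Corollary C.** *Assume (H1)–(H3) and $1/\varepsilon\in\mathbb N$. Let $P(x)$, $x\in\mathbb T$, be connected, open, $\mathbb Z^n$-periodic Lipschitz subsets of $\mathbb R^n$. Suppose $S^0(x,y)=\operatorname{dist}(y,P(x))$ is continuous and $d_\varepsilon(x)-S^0(x,x/\varepsilon)\to0$ uniformly. Then the coefficients in (4) are given almost everywhere by the cell problems on $Y(t,x)=(P(x)+B_{r(t,x)})/\mathbb Z^n$:*
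$$\theta=|Y|,\qquad \xi\cdot A\xi=\min_{\phi\in H^1(Y)}\int_Y|\xi+\nabla\phi|^2,\qquad K\xi=\int_Yw,$$
*where $w\in H^1_0(Y)^n$, $-\Delta w+\nabla\pi=\xi$ and $\operatorname{div}w=0$. If $\Omega^0_\varepsilon=\varepsilon P$ for one such set $P$, then (H1) and (H2) hold automatically.*

The cell $Y(t,x)$ is the level-set evolution of $P(x)$ under $\partial_tS+g(u(t,x))|\nabla_yS|=0$. So this is the model of [18].

## 3. Geometry

A bounded domain $U$ is a *John domain* if each of its points is joined to a fixed centre by a 1-Lipschitz curve with $\operatorname{dist}(\gamma(s),U^c)\ge cs$. We use the following facts, whose constants depend only on $n$ and $c$ [1, 5, 8].

- $\|v-v_U\|_{n/(n-1)}\le C\|\nabla v\|_1$ and $\|v-v_U\|_2\le C\operatorname{diam}(U)\|\nabla v\|_2$, where $v_U$ is the mean.
- Every $f\in L^2(U)$ of mean zero is the divergence of some $v\in H_0^1(U)^n$ with $\|\nabla v\|_2\le C\|f\|_2$.

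Let $E$ be $\Lambda$-admissible. Fix a smooth $\varpi$ with $1_{B_{3\Lambda}}\le\varpi\le1_{B_{4\Lambda}}$, and define on all of $\mathbb R^n$
$$\bar v(x)=\int_Ev(y)\,\varpi\Big(\frac{x-y}\varepsilon\Big)dy\Big/\int_E\varpi\Big(\frac{x-y}\varepsilon\Big)dy .$$

**Lemma 3.1.** *There are $C,\alpha>0$, depending only on $n$ and $\Lambda$, with the following properties. Write $B=B(z,\varepsilon)$, $B'=B(z,C\varepsilon)$ and $\mathcal N(v)=\varepsilon^{-1}\|v-\bar v\|_{L^2(E\cap B)}+\|\nabla\bar v\|_{L^2(B)}$.*

*(a) $\mathcal N(v)\le C\|\nabla v\|_{L^2(E\cap B')}$.*

*(b) If $p\in L^2(E\cap B')$ and $-\varepsilon^2\Delta w+\nabla p=f$ there, then $\mathcal N(p)\le C\big\||f|+\varepsilon|\nabla w|\big\|_{L^2(E\cap B')}$.*

*(c) $\|v\|_{L^{n/(n-1)}(E)}\le C\|\nabla v\|_{L^1(E)}$ for $v\in W^{1,1}(E)$ vanishing outside a bounded set.*

*(d) $|B(z,\rho)\cap\{\operatorname{dist}(\cdot,\partial E)\le s\}|\le C\rho^n(s/\min\{\rho,\varepsilon\})^\alpha$ for all $\rho,s>0$.*

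*Proof.* By Arzelà–Ascoli, the curves in Definition 2.1 also exist for endpoints in $\overline E$. Following a curve towards a distant point gives:
$$\text{if }x\in\overline E\text{ and }\sigma\le\varepsilon,\text{ then }E\cap B(x,2\sigma)\text{ contains a ball of radius }\sigma/\Lambda.\tag{6}$$
In particular, $E\cap B(z,3\Lambda\varepsilon)$ contains a ball $B(z^*,\varepsilon/\Lambda)$.

Join each $x\in E\cap B(z,5\Lambda\varepsilon)$ to $z^*$ by a curve $\gamma_x$ as in Definition 2.1. Since $\ell\le C\varepsilon$, we have $B(\gamma_x(s),cs)\subset E$ for all $s$. Let $U_z$ be the union of $E\cap B(z,5\Lambda\varepsilon)$ and all these balls. It lies in $E\cap B'$. It is a John domain: from a point of $B(\gamma_x(s),cs)$, go straight to $\gamma_x(s)$ and then follow $\gamma_x$.

For every constant $k$,
$$|\bar v-k|+\varepsilon|\nabla\bar v|\le C\varepsilon^{-n}\int_{U_z}|v-k|\quad\text{on }B.$$
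The Poincaré inequality on $U_z$ gives (a). For (b), test the equation with a field whose divergence is $p-p_{U_z}$.

In the same way, $\|v-\bar v\|_{L^{n/(n-1)}(E\cap B)}+\|\nabla\bar v\|_{L^1(B)}\le C\|\nabla v\|_{L^1(U_z)}$. Sum over a covering of bounded overlap and apply the Sobolev inequality in $\mathbb R^n$ to $\bar v$. This gives (c).

By (6) there is an integer $N$ such that, when any cube of side at most $\varepsilon$ is divided into $N^n$ equal cubes, one of them misses $\partial E$. After $j$ subdivisions, at most $(N^n-1)^j$ cubes meet $\partial E$. This gives (d). ∎

Solvability of the divergence equation on the sets $U_z$ also shows that the pressure of a weak Stokes solution in $E$ is square integrable up to $\partial E$.

If $E^c$ is thick and $q\in H^1_{\rm loc}$ vanishes outside $E$, the Sobolev–Poincaré inequality on balls gives, for $n\le3$,
$$\|q\|_{L^2(B)}+\varepsilon^{n/3}\|q\|_{L^6(B)}\le C\varepsilon\|\nabla q\|_{L^2(B')}.\tag{7}$$

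Let $0<a\le b$. A *front* with speeds $a,b$ is a function $\tau$ as in Definition 2.2(a) such that
$$\operatorname{Lip}\tau\le\frac1{\varepsilon a},\qquad \operatorname{dist}(x,\{\tau\le s\})\le\varepsilon b(\tau(x)-s)\quad\text{for }0\le s\le\tau(x)<T.\tag{8}$$

The next lemma replaces all regularity theory for the free boundary.

**Lemma 3.2.** *For a front, each $\Omega(t)$, $0\le t\le T$, is $\Lambda'$-admissible, with $\Lambda'$ depending only on $\Lambda,a,b,T$. Moreover, with $C,\alpha>0$ independent of $\varepsilon$,*
$$|B(z,\rho)\cap\{s<\tau<t\}|\le C\rho^{n+\alpha}\qquad\text{if }0\le s<t\le T,\quad t-s\le\rho^2\le1.\tag{9}$$

*Proof.* Let $t>0$ and $x\in\Omega(t)$. Apply the second condition in (8) along finer and finer partitions of $[0,t]$. In the limit we obtain a 1-Lipschitz curve $\gamma_x:[0,\varepsilon bt]\to\mathbb R^n$ with $\gamma_x(0)=x$ and $\tau(\gamma_x(s))\le t-s/(\varepsilon b)$. It ends at some $x'\in\overline{\Omega^0_\varepsilon}$. The first condition in (8) gives
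$$B(\gamma_x(s),as/b)\subset\Omega(t),\qquad \overline{\Omega_\varepsilon^0}+B_{\varepsilon at}\subset\Omega(t).$$

To join $x$ to $y$, follow $\gamma_x$, then an admissible curve for $\Omega^0_\varepsilon$ from $x'$ to $y'$, then $\gamma_y$ backwards. The total parameter length satisfies $\ell\le2\varepsilon bT+\Lambda(|x-y|+2\varepsilon bT+\varepsilon)$. On the middle piece, the distance to the complement has increased by at least $\varepsilon at$. So along the whole curve this distance is at least $\min\{a/b,1/\Lambda\}\min\{s,\ell-s,\varepsilon\}$.

By (8), $\{\tau\le s\}=\overline{\Omega(s)}$ for $s<T$, and the set in (9) lies within $\varepsilon b\rho^2$ of $\partial\Omega(s)$. Apply Lemma 3.1(d), noting that $\varepsilon\rho^2/\min\{\rho,\varepsilon\}\le\rho$. ∎

**Lemma 3.3.** *Let $\Phi:\mathbb R^n\to[0,H]$ be Lipschitz. Let $B$ be a ball with centre $x$ and radius larger than $\varepsilon bH$. Suppose $\varepsilon a|\nabla\Phi|\le1\le\varepsilon b|\nabla\Phi|$ in the viscosity sense on $B\cap\{0<\Phi<H\}$. Then $\Phi$ is $(\varepsilon a)^{-1}$-Lipschitz on $B$, and*
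$$\operatorname{dist}(x,\{\Phi\le s\})\le\varepsilon b(\Phi(x)-s)\qquad\text{if }0\le s\le\Phi(x)<H.$$

*Proof.* Viscosity inequalities hold at points of differentiability, and $\nabla\Phi=0$ almost everywhere on $\{\Phi=0\}\cup\{\Phi=H\}$. This gives the Lipschitz bound.

For $b'>b$ and $\eta>0$, let $y$ minimize
$$\max\{\Phi(y),s\}+(\varepsilon b')^{-1}\sqrt{|y-x|^2+\eta^2}.$$
Comparison with $x$ gives $\Phi(y)<H$ and $|y-x|\le\varepsilon b'(\Phi(x)-s)+\eta$. So $y\in B$ when $b'-b$ and $\eta$ are small. If $\Phi(y)>s$, the supersolution inequality fails at $y$. Hence $\Phi(y)\le s$. Let $b'\to b$ and $\eta\to0$. ∎

## 4. Static media

In this section $U$ is $\mathbb T$ or a ball. The sets $E_\varepsilon$ are the intersections with $U$ of uniformly admissible sets. In statements about flow, $n\le3$ and these sets have uniformly thick complements.

**Lemma 4.1.** *Along a subsequence, $E_\varepsilon$ has a diffusivity $A$ and a permeability $K$. They are symmetric and satisfy $cI\le A,K\le CI$, with constants depending only on $n,\Lambda$. If $E_\varepsilon\cap O\subset E'_\varepsilon$ for an open set $O\subset U$ and all small $\varepsilon$, then $A\le A'$ and $K\le K'$ almost everywhere in $O$.*

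*Proof. Existence.* Let $D_\varepsilon$ be linear maps from subspaces of $L^2(E_\varepsilon)$ to Hilbert spaces $H_\varepsilon$, and let $e_\varepsilon\in H_\varepsilon$ be bounded. Call $v_\varepsilon$ small if $\|v_\varepsilon\|_2\to0$ and $D_\varepsilon v_\varepsilon$ is bounded. Put
$$\lambda_\varepsilon(j)=\inf_v\big(\|e_\varepsilon+D_\varepsilon v\|^2+j\|v\|_2^2\big).$$
Along a subsequence, $\lambda_\varepsilon(j)\to\lambda(j)$ for all $j\in\mathbb N$, and $\lambda(j)\uparrow\lambda<\infty$. Every small sequence satisfies $\liminf\|e_\varepsilon+D_\varepsilon v_\varepsilon\|^2\ge\lambda$.

If $j_\varepsilon\to\infty$ slowly enough, almost minimizers $\phi_\varepsilon$ for $\lambda_\varepsilon(j_\varepsilon)$ are small and $\|e_\varepsilon+D_\varepsilon\phi_\varepsilon\|^2\to\lambda$. Compare with $\phi_\varepsilon+sv_\varepsilon$ and let $s\to0^\pm$. This gives $(e_\varepsilon+D_\varepsilon\phi_\varepsilon,D_\varepsilon v_\varepsilon)\to0$ for every small $v_\varepsilon$.

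For $A$, take $D_\varepsilon=\nabla$ and $e_\varepsilon=\xi$. For $K$, take $H_\varepsilon=H^1_0(E_\varepsilon)^n$ with inner product $\varepsilon^2\int\nabla w:\nabla v$, and define
$$(e_\varepsilon,v)=\int\xi\cdot v,\qquad (D_\varepsilon\pi,v)=\int\pi\operatorname{div}v.$$
Here $e_\varepsilon$ is bounded by (7). Do this for a basis of vectors $\xi$ and extract weak limits.

*Comparison.* Let $\eta\in C_c^\infty(O)$, and mark with primes the objects belonging to $E'_\varepsilon$ and a vector $\xi'$. On $E_\varepsilon$, the sequence $\eta\phi'_\varepsilon$ is small, and $\eta\pi_\varepsilon'$ is a small pressure by (7). Test $\sigma_\varepsilon$ with $\eta\phi'_\varepsilon$, and test the equation for $w'_\varepsilon$ with $\eta w_\varepsilon$. We obtain, in distributions on $O$,
$$\sigma_\varepsilon\cdot\sigma'_\varepsilon\to\xi'\cdot A\xi,\qquad \varepsilon^2\nabla w_\varepsilon:\nabla w'_\varepsilon\to\xi'\cdot K\xi.\tag{10}$$
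The case $E'_\varepsilon=E_\varepsilon$ shows that $A$ and $K$ are symmetric and uniquely determined. For $\xi'=\xi$, expanding squares gives
$$|\sigma'_\varepsilon-\sigma_\varepsilon|^2\to\xi\cdot(A'-A)\xi,\qquad\varepsilon^2|\nabla(w'_\varepsilon-w_\varepsilon)|^2\to\xi\cdot(K'-K)\xi.\tag{11}$$

*Bounds.* Lower semicontinuity, (10) and (7) give $|A\xi|^2\le\xi\cdot A\xi$ and $|K\xi|^2\le C\,\xi\cdot K\xi$. Next apply Lemma 3.1(a) to $\xi\cdot x+\phi_\varepsilon$ and Lemma 3.1(b), with $f=0$, to $\pi_\varepsilon-\xi\cdot x$. Their averages converge locally to $\pm\xi\cdot x$. Hence (10) gives $|\xi|^2\le C\,\xi\cdot A\xi$ and $|\xi|^2\le C\,\xi\cdot K\xi$. ∎

**Lemma 4.2 (Darcy's law).** *Let $E_\varepsilon$ have permeability $K$. Let $(q_\varepsilon,p_\varepsilon)$ solve the Stokes system in $E_\varepsilon$ with forces $F_\varepsilon\to F$ in $L^2(U)$, and let $\eta q_\varepsilon\in H_0^1(E_\varepsilon)^n$ for all $\eta\in C_c^\infty(U)$. Suppose $\varepsilon\|\nabla q_\varepsilon\|_2+\|F_\varepsilon\|_2\le C_0$. Then, along a subsequence, there is $p$ with $\|\nabla p\|_{L^2(U)}\le CC_0$ such that, locally in $U$,*
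$$q_\varepsilon\rightharpoonup q=K(F-\nabla p),\qquad \varepsilon^2|\nabla q_\varepsilon|^2\to q\cdot(F-\nabla p)\ \text{ in distributions}.$$

*Proof.* By (7), Lemma 3.1(b) and Rellich's theorem, after adding constants we may assume $q_\varepsilon\rightharpoonup q$ and $1_{E_\varepsilon}(p_\varepsilon-p)\to0$ in $L^2_{\rm loc}(U)$, with the stated bound on $\nabla p$. By the equation and (7), $\eta(p_\varepsilon-p)$ is a small pressure.

Test the equation for $q_\varepsilon$ with $\eta w_\varepsilon$, and the equation for $w_\varepsilon$ with $\eta q_\varepsilon$. This gives
$$\int\eta\,(F-\nabla p)\cdot K\xi=\lim\varepsilon^2\int\eta\,\nabla q_\varepsilon:\nabla w_\varepsilon=\int\eta\,\xi\cdot q.$$
For the last claim, test the equation for $q_\varepsilon$ with $\eta q_\varepsilon$ and use $\operatorname{div}q=0$. ∎

The next estimate shows that the flow cannot concentrate strongly. We use the compactness method of Avellaneda and Lin [3], which Shen [20] applied to periodic Darcy flow.

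**Proposition 4.3.** *Let $n\le3$, and let $E\subset\mathbb T$ be admissible with thick complement. The Stokes velocity $q\in H^1_0(E)^n$ with force $F$ satisfies*
$$\rho^{-n}\int_{B(x,\rho)}|q|^2\le C\rho^{2\alpha-2}\qquad(0<\rho\le1),\tag{12}$$
*where $C,\alpha>0$ depend only on $n$, $\Lambda$ and $\|F\|_\infty$.*

*Proof.* Put $e(\rho)=\rho^{2-n}\int_{B(x,\rho)}\varepsilon^2|\nabla q|^2$. The energy identity and (7) give $e(1)\le C$. We claim that there are $\vartheta<1/4$ and $N$ with
$$e(\vartheta\rho)\le\tfrac12e(\rho)+N\rho^2\qquad\text{for }N\varepsilon\le\rho\le1.\tag{13}$$

Fix $\vartheta$ and suppose there are counterexamples with $N\to\infty$. Since $e(\vartheta\rho)\le\vartheta^{2-n}e(\rho)$, we have $\kappa^2:=e(\rho)/\rho^2\to\infty$. The fields $q(x+\rho y)/\kappa$ solve Stokes systems at scales $\varepsilon/\rho\to0$, with forces tending to $0$. Their energy is $1$ in $B_1$ and more than $\vartheta^{n-2}/2$ in $B_\vartheta$.

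Lemmas 4.1 and 4.2 give a solution of a uniformly elliptic equation $\operatorname{div}(K\nabla p)=0$ in $B_1$ with
$$\|\nabla p\|_2\le C,\qquad \vartheta^{2-n}\int_{B_{2\vartheta}}K\nabla p\cdot\nabla p\ge\tfrac12.$$
By De Giorgi's Hölder estimate [7] and Caccioppoli's inequality, the last expression is at most $C\vartheta^{2\alpha_0}$, with $C,\alpha_0>0$ depending only on $n,\Lambda$. This is a contradiction for small $\vartheta$.

Iterating (13) gives $e(\rho)\le C\rho^{2\alpha}$ for $\varepsilon\le\rho\le1$, where $\vartheta^{2\alpha}=1/2$ and so $\alpha<1/4$. With (7), this proves (12) for $\rho\ge\varepsilon$. For $\rho<\varepsilon$, Hölder's inequality and the $L^6$ bound in (7) bound the left side of (12) by $C(\varepsilon/\rho)^{n/3}\varepsilon^{2\alpha-2}\le C\rho^{2\alpha-2}$. ∎

**Proof of Theorem B(i).** The function $d_\varepsilon$ is a front with $a=b=1$ and final time $\Lambda+1$. So the sets $\Omega^r_\varepsilon$ are uniformly admissible. For $r<R$ their complements are thick. Lemma 4.1 and a diagonal argument give the coefficients and their monotonicity.

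It remains to show that $\theta$ is Lipschitz in $r$. Let $Z=\partial\Omega^0_\varepsilon\cap\overline B(x,(\Lambda+1)\varepsilon)$ and $W(s)=|Z+B_{s\varepsilon}|$. By (H2), $W(s)\le Cs\varepsilon^n$ for $s\le\Lambda+1$. Kneser's inequality [15] for parallel sets states that
$$W(\kappa t)-W(\kappa s)\le\kappa^n\big(W(t)-W(s)\big)\qquad(0<s<t,\ \kappa\ge1).$$
Hence the increment of $W$ over $(s/t)^j[s,t]$ is at least $(s/t)^{jn}(W(t)-W(s))$. Summing over $j\ge0$ gives
$$W(t)-W(s)\le\big(1-(s/t)^n\big)W(t)\le C(t-s)\varepsilon^n\qquad(t\le\Lambda+1).$$
On $B(x,\varepsilon)\setminus\Omega^0_\varepsilon$ we have $\varepsilon d_\varepsilon=\operatorname{dist}(\cdot,Z)$. Together with (6), this yields
$$\theta\ge c_1,\qquad0\le\partial_r\theta\le C_1,\tag{14}$$
with $c_1,C_1>0$ depending only on $n,\Lambda$. ∎

## 5. Transport in a growing domain

Let $\mu$ be the image of Lebesgue measure on $\{0<\tau<T\}$ under $x\mapsto(\tau(x),x)$.

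**Lemma 5.1.** *Let $\tau,q$ satisfy Definition 2.2(a),(b). There is exactly one $u$ satisfying (c), and $0\le u\le M$. For convex $\beta\in C^2(\mathbb R)$ and $0\le\zeta\in C_c^\infty([0,T)\times\mathbb T)$,*
$$
\int_Q\Big(-\beta(u)\partial_t\zeta+\big(\nabla\beta(u)-\beta(u)q\big)\cdot\nabla\zeta+\beta''(u)|\nabla u|^2\zeta\Big)\le\int_{\Omega^0_\varepsilon}\beta(u^0)\zeta(0)+c_\beta\int\zeta\,d\mu,\tag{15}
$$
*where $c_\beta=\sup_{|s|\le\|u\|_\infty}(\beta(s)-s\beta'(s))$.*

*Proof.* Let $u$ be any bounded solution of (2) with $\nabla u\in L^2$. The epigraph of $\tau$ is a Lipschitz domain in space-time, however irregular the sets $\Omega(t)$ are. So (2) extends by density to all $\varphi\in H^1(Q)$ vanishing near $t=T$.

Extend $u$ by zero for $t\ge T$ and use the exponential time average
$$u_h(t,x)=\int_0^\infty e^{-s}u(t+hs,x)\,ds.$$
It is defined on $Q$ because the domain grows. It satisfies $u_h\in H^1(Q)$, $u=u_h-h\partial_tu_h$, and $(u_h,\nabla u_h)\to(u,\nabla u)$ in $L^2(Q)$.

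Test (2) with $\beta'(u_h)\zeta$ and put $G(s)=s\beta'(s)-\beta(s)$. Then
$$
\begin{aligned}
-\int_Qu\,\partial_t\big(\beta'(u_h)\big)\zeta&=-\int_Q\partial_t\big(G(u_h)\big)\zeta+h\int_Q\beta''(u_h)|\partial_tu_h|^2\zeta\\
&\ge\int_QG(u_h)\partial_t\zeta+\int_{\Omega^0_\varepsilon}G(u_h(0))\zeta(0)-c_\beta\int\zeta\,d\mu .
\end{aligned}\tag{16}
$$
By convexity, $u^0\beta'(s)-G(s)\le\beta(u^0)$ for all $s$. For the drift, use $u\nabla(\beta'(u)\zeta)=\nabla(G(u)\zeta)+\beta(u)\nabla\zeta$, and note that $q(t)$ is orthogonal to gradients of functions in $H^1(\Omega(t))$. Letting $h\to0$ gives (15).

For $\beta(s)=s^2$ we have $c_\beta=0$. Applied to a difference of solutions with $\zeta=\zeta(t)$, this proves uniqueness.

For existence, choose smooth, uniformly bounded weights $\chi_j>0$, nondecreasing in $t$, with $\chi_j\ge1_Q$, $\chi_j\to1_Q$ and $\chi_j(0)\to1_{\Omega^0_\varepsilon}$ almost everywhere. Choose smooth divergence-free $q_j\to q$ in $L^2$. On $\mathbb T$, solve
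$$\partial_t(\chi_ju_j)=\operatorname{div}(\chi_j\nabla u_j-u_jq_j),\qquad u_j(0)=u^0.$$
Since $\partial_t\chi_j\ge0$, we have $0\le u_j\le M$ and $\iint\chi_j|\nabla u_j|^2\le C$. Thus $(\chi_j-1_Q)\nabla u_j\to0$ in $L^1$, and a weak limit solves (2).

Finally, either $q=0$, or $q\in L^\infty_tL^6_x$ and $n\le3$. So $u$ is continuous in $Q$ by interior parabolic regularity [2]. ∎

For the rest of this section, $\tau$ is a front with speeds $a$ and $b=g(M)$, and $q,u$ are the associated velocity and solution. Since $\Omega(t)\subset\{d_\varepsilon\le bT\}$, (H3) makes its complement thick when $F\ne0$. Constants are independent of $\varepsilon$ and of the front, and remain valid if $T$ is decreased.

For $z=(t,x)$ with $t\le T$, put $C_\rho(z)=(t-\rho^2,t)\times B(x,\rho)$ and $Q_\rho(z)=Q\cap C_\rho(z)$. By (9) and (12), there is $\delta>0$ such that
$$\mu(C_\rho)+\rho^{-1}\int_{Q_\rho}|q|\le C\rho^{n+2\delta}\qquad(\rho\le1).\tag{17}$$
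So both the moving wall and the drift are lower-order terms in (15). Taking $\beta(s)=s^2$ and the square of a cut-off gives
$$\int_{Q_\rho}|\nabla u|^2\le C\rho^n.\tag{18}$$

**Proposition 5.2.** *Let $z=(t,x)\in Q$, $\rho\le1$ and $k\in[0,M]$. If $t\ge\rho^2$, or if $(u^0-k)_\pm=0$ on $B(x,\rho)$, then*
$$(u(z)-k)_\pm\le C\Big(\rho^{-n-2}\int_{Q_\rho(z)}(u-k)_\pm^2\Big)^{1/2}+C\rho^\delta.\tag{19}$$

*Proof.* The two signs are treated identically, so take $+$. We use De Giorgi's iteration, with levels chosen adaptively in the manner of Kilpeläinen and Malý [14]. Put $\rho_j=2^{-j}\rho$, $k_0=k$, and
$$Y_j=\rho_j^{-n-2}\int_{Q_{\rho_j}}(u-k_j)_+^2,\qquad k_{j+1}=k_j+NY_j^{1/2}.$$

Rescale $C_{\rho_j}$ to $C_1$. Let $W=\zeta(u-k_j)_+$, where the cut-off $\zeta$ equals $1$ on $C_{1/2}$ and vanishes near the parabolic boundary of $C_1$. Apply (15) to smooth approximations of $(s-k_j)_+^2$ and use (17). The initial term vanishes, and we get
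$$\mathcal E:=\operatorname*{ess\,sup}_t\int_{\Omega(t)}W^2+\int_Q|\nabla W|^2\le C(Y_j+\rho_j^{2\delta}).$$

Lemma 3.1(c) is scale invariant. Applied to $W^2$, it gives at almost every time
$$\int W^{2+2/n}\le\|W^2\|_{n/(n-1)}\|W\|_2^{2/n}\le C\|\nabla W\|_2\|W\|_2^{1+2/n}.$$
Hence $\int_QW^{2+2/n}\le C\mathcal E^{1+1/n}$. The set $\{u>k_{j+1}\}\cap Q_1$ has measure at most $N^{-2}$. By Hölder's inequality,
$$Y_{j+1}\le CN^{-2/(n+1)}(Y_j+\rho_j^{2\delta})\le\tfrac14(Y_j+\rho_j^{2\delta})$$
for a fixed large $N$. Therefore $Y_j\to0$ and $k_\infty-k\le C(Y_0^{1/2}+\rho^\delta)$. Since $u$ is continuous at $z$, we conclude that $u(z)\le k_\infty$. ∎

**Proposition 5.3.** *For each $\eta>0$ there is $\sigma>0$, independent of $\varepsilon$ and of the front, such that:*

*(a) $|u(t,x)-u^0(x)|\le\eta$ for $(t,x)\in Q$ with $t\le\sigma$;*

*(b) $|u(z)-u(z')|\le\eta$ for $z,z'\in Q$ with $|z-z'|\le\sigma$, provided $\varepsilon\le\sigma$.*

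*Proof.* For (a), use (19) with $\rho=t^{1/4}$, taking for $k$ the supremum or infimum of $u^0$ on $B(x,\rho)$. The right side is at most $C(t^{1/4}+t^{\delta/4})$.

For (b), fix $z_0=(t_0,x_0)$ and let $\omega(\rho)$ be the oscillation of $u$ on $Q_\rho(z_0)$. We claim that, for some $h\in(0,1/5)$ and $N$,
$$\omega(\rho)\le(1-h/2)\,\omega(4\rho)+N(\rho^\delta+\varepsilon/\rho)\qquad\text{if }4\rho\le\min\{1,\sqrt{t_0}\}.\tag{20}$$
Iteration gives $\omega(4^{-j}\rho)\le(1-h/2)^jM+C\rho^\delta+C4^j\varepsilon/\rho$ whenever $\rho\le\min\{1,\sqrt{t_0}\}$. Together with (a), this implies (b).

We prove (20) by the logarithmic method of Nash and Moser [16]. We choose $h$ first and $N$ afterwards. We may assume that $\omega:=\omega(4\rho)\ge N(\rho^\delta+\varepsilon/\rho)$. In particular, $\varepsilon'=\varepsilon/\rho\le M/N$ is small. Rescale $C_{4\rho}(z_0)$ to $(-16,0)\times B_4$.

*Step 1: normalization.* By (6), $|\Omega(t)\cap B_1|\ge c$. Let $v$ be $(u-\inf u)/\omega$ or $(\sup u-u)/\omega$, with extrema over $Q_4$. For one of these choices there is a set $S\subset(-16,-4)$ with $|S|\ge6$ such that
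$$Z_t=\{v(t)\ge\tfrac12\}\cap\Omega(t)\cap B_1\quad\text{satisfies}\quad|Z_t|\ge c/2\qquad(t\in S).$$

Let $\Gamma:[0,\infty)\to[0,1]$ be smooth and concave, with $\Gamma(s)\le4s$ and $\Gamma=1$ on $[\frac12,\infty)$. Put
$$\psi(s)=\log\frac{1+h}{\Gamma(s)+h}.$$
Then $\psi\ge0$, $\psi''\ge(\psi')^2$, $\psi=0$ on $[\frac12,\infty)$, and $\psi\ge\log\frac1{5h}$ on $[0,h]$. Extend $\psi$ to a convex $C^2$ function on $\mathbb R$ with bounded derivative.

Let $\zeta(x)$ be a radially nonincreasing cut-off, equal to $1$ on $B_2$ and supported in $B_3$. Put $W=\psi(v)$ and $I(t)=\int_{\Omega(t)}W\zeta^2$. By (15) and (17), in distributions on $(-16,0)$,
$$I'+\tfrac12\int_{\Omega(t)}|\nabla W|^2\zeta^2\le C+\nu_1.\tag{21}$$
Here $C$ is independent of $h$, and $\nu_1\ge0$ is a measure of mass at most $C_h\rho^{2\delta}/\omega$.

*Step 2: a Poincaré inequality.* For $t\in S$ and $2\le s\le3$, the average $\bar W$ at scale $\varepsilon'$ satisfies
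$$\int_{B_s}\bar W^2\le C\int_{B_s}|\nabla\bar W|^2+C\int_{Z_t}\bar W^2.$$
Integrate over the level sets of $\zeta^2$. Then use Lemma 3.1(a), the Lipschitz bound on $\zeta$, and $W=0$ on $Z_t$. This gives
$$I^2\le C\int_{\Omega(t)}|\nabla W|^2\zeta^2+C\varepsilon'^2\int_{\Omega(t)\cap B_4}|\nabla W|^2\qquad(t\in S).$$
By (18), the time integral of the last term is at most $C_h\varepsilon'^2/\omega^2$. So for $N$ large, depending on $h$, (21) yields
$$I'\le C-c1_SI^2+\nu_2,$$
where $\nu_2\ge0$ has mass at most $1$.

*Step 3: conclusion.* The function $J(t)=I(t)-C(t+16)-\nu_2((-16,t])$ is nonincreasing and satisfies $J'\le-c1_SJ_+^2$. Thus $J\le1/(6c)$ on $(-4,0)$, and $I$ is bounded there independently of $h$. Consequently
$$|\{v<h\}\cap Q_2|\le C\big/\log\tfrac1{5h}.$$
Applying (19) at each point of $Q_1$ gives
$$(h-v)_+\le Ch\big(\log\tfrac1{5h}\big)^{-1/2}+C\rho^\delta/\omega\le h/2,$$
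if $h$ is small and then $N$ is large. This proves (20). ∎

## 6. The free boundary problem with a truncated rate

Fix $m\in(L,m_0)$. Put $g_m(s)=g(\max\{s,m\})$, $a=g(m)$ and $b=g(M)$. An *$m$-solution* is defined as in Definition 2.2, with $g_m$ in place of $g$ and without the condition $\inf u>L$. By Lemmas 5.1 and 3.3, its dissolution time is a front with speeds $a,b$. So Section 5 applies to it.

**Lemma 6.1.** *Fix $\varepsilon$. If fronts $\tau_j$ with speeds $a,b$ converge uniformly to $\tau$, then $\tau$ is such a front. The associated functions satisfy $q_j\to q$ and $1_{Q_j}u_j\to1_Qu$ in $L^2$.*

*Proof.* The conditions (8) pass to the limit, and they imply $\{\tau=0\}=\overline{\Omega_\varepsilon^0}$.

For Stokes velocities in nested domains $E\subset E'$, orthogonality gives
$$\|\nabla(q'-q)\|_2^2=\|\nabla q'\|_2^2-\|\nabla q\|_2^2.$$
So $t\mapsto\|\nabla q(t)\|_2$ is nondecreasing. For each small $s>0$ and large $j$, we have $\Omega(t-s)\subset\Omega_j(t)\subset\Omega(t+s)$. Hence $q_j(t)\to q(t)$ at every continuity point of this monotone function. Dominated convergence gives $q_j\to q$ in $L^2$.

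By (18) and the Aubin–Lions lemma, $u_j$ is precompact in $L^2$ on cylinders compactly contained in $Q$. Also $|Q_j\triangle Q|\to0$ and $0\le u_j\le M$. Every limit therefore solves (2), and equals $u$ by uniqueness. ∎

**Proposition 6.2.** *For every $\varepsilon$ there is an $m$-solution on $[0,T]$.*

*Proof.* For $v\in C(\mathbb T;[a,b])$ put
$$\tau(x)=\min\Big\{T,\ \inf_\gamma\int_\gamma\frac{ds}{\varepsilon v}\Big\},$$
where $\gamma$ runs over curves from $x$ to $\overline{\Omega^0_\varepsilon}$. This is a front and depends continuously on $v$. By dynamic programming it is a viscosity solution of $\varepsilon v|\nabla\tau|=1$ on $\{0<\tau<T\}$.

Let $q,u$ be associated with $\tau$, and let $\varpi_h$ be a radial mollifier on $\mathbb R^{1+n}$ of radius $h$. Define
$$\tilde v(x)=\frac{ha+\int_Qg_m(u(t,y))\,\varpi_h(t-\tau(x),y-x)\,dy\,dt}{h+\int_Q\varpi_h(t-\tau(x),y-x)\,dy\,dt}.$$
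Then $a\le\tilde v\le b$, and $\tilde v$ has a Lipschitz bound independent of $v$. The map $v\mapsto\tilde v$ is continuous by Lemma 6.1. Schauder's theorem gives a fixed point $v_h$, with associated $\tau_h,q_h,u_h$.

Along a sequence $h\to0$, the fronts $\tau_h$ converge uniformly to a front $\tau$. Let $q,u$ be associated with it. Take $z=(\tau(x),x)$ with $0<\tau(x)<T$, and points $z_h\to z$ in the domains of $u_h$. For small $\rho$, let $k$ be the supremum of $u$ on $Q\cap B(z,3\rho)$. By Lemma 6.1, the integral in (19) for $(u_h-k)_+$ at $z_h$ tends to zero. So $\limsup u_h(z_h)\le k+C\rho^\delta$. Let $\rho\to0$ and argue likewise from below:
$$u_*(z)\le\liminf u_h(z_h)\le\limsup u_h(z_h)\le u^*(z).$$

Now let $x_h\to x$. The integral in the denominator of $v_h(x_h)$ is bounded below independently of $h$, because the epigraph of $\tau_h$ contains a cone of fixed opening. Hence
$$g_m(u_*(z))\le\liminf v_h(x_h)\le\limsup v_h(x_h)\le g_m(u^*(z)).$$
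Strict local extrema of $\tau-\phi$ are limits of local extrema of $\tau_h-\phi$. The viscosity inequalities follow. ∎

**Proposition 6.3.** *For an $m$-solution, $u_*=u^*$ at $(\tau(x),x)$ whenever $0<\tau(x)<T$ and $\tau$ is differentiable at $x$.*

*Proof.* By (8), $\nabla\tau(x)\ne0$. Put $u_\rho(s,y)=u(\tau(x)+\rho^2s,x+\rho y)$. As $\rho\to0$, the domains of these functions converge locally to $\mathbb R\times H$, where $H=\{y:\nabla\tau(x)\cdot y<0\}$.

By (18), their gradients are bounded in $L^2$ on bounded sets. By (12), the rescaled drifts $\rho q$ tend to zero in $L^2_{\rm loc}$. As in Lemma 6.1, a subsequence, extended by zero, converges in $L^2_{\rm loc}$ to a bounded function $U$ on $\mathbb R\times H$ with
$$\int_{\mathbb R\times H}(-U\partial_s\varphi+\nabla U\cdot\nabla\varphi)=0\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^{1+n}).$$
The even reflection of $U$ is a bounded entire solution of the heat equation, hence a constant $k$.

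By (19), along this subsequence $u_\rho\to k$ uniformly on the part of its domain in $(-1,1)\times B_1$. Thus $u_*=u^*=k$. ∎

## 7. Passage to the limit

With the constants of (14), define
$$\lambda=MC_1\operatorname{Lip}(g|_{[L,M]})/c_1,\qquad k(t)=L+(m_0-L)e^{-\lambda t}.$$
These do not depend on $m$. From now on fix $L<m<m'<k(T)$.

**Proposition 7.1.** *The conclusions of Theorem B(ii) hold for $m$-solutions on any interval $[0,T']$ with $0<T'\le T$. The limit satisfies $u(t,x)\ge k(t)$.*

*Proof.* We write $T$ for $T'$.

*Step 1: concentration.* The sets $Q_\varepsilon$ become dense in $[0,T]\times\mathbb T$. Proposition 5.3 and the Arzelà–Ascoli argument give a subsequence and a continuous $u$ with $u(0)=u^0$ and $\sup_{Q_\varepsilon}|u_\varepsilon-u|\to0$. By (18) and Lemma 3.1(a) on $\Omega^0_\varepsilon$, we have $u\in L^2(0,T;H^1)$. Define
$$r(t,x)=\int_0^tg_m(u(s,x))\,ds.$$

*Step 2: geometry.* Fix $x$ and put $\Phi(y)=r(\tau_\varepsilon(y),x)$. The map $r(\cdot,x)$ is an increasing $C^1$ diffeomorphism. By Step 1,
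$$1-o(1)\le\varepsilon|\nabla\Phi|\le1+o(1)$$
in the viscosity sense on $B(x,2(bT+\Lambda)\varepsilon)\cap\{0<\tau_\varepsilon<T\}$, uniformly in $x$. Lemma 3.3 with $s=0$ gives
$$r(\tau_\varepsilon(x),x)\le d_\varepsilon(x)+o(1)\ \text{ everywhere},\qquad d_\varepsilon(x)\le r(\tau_\varepsilon(x),x)+o(1)\ \text{ on }\{\tau_\varepsilon<T\}.$$
This proves (5).

Let $I\times O$ be an open cylinder on whose closure $r_1<r<r_2$, with $r_1,r_2$ positive rationals. For small $\varepsilon$,
$$\Omega^{r_1}_\varepsilon\cap O\subset\Omega_\varepsilon(t)\cap O\subset\Omega^{r_2}_\varepsilon\qquad(t\in I).\tag{22}$$
In particular, $1_{Q_\varepsilon}\rightharpoonup\Theta:=\theta(x,r(t,x))$.

The monotone functions $A(x,\cdot)$ and $K(x,\cdot)$ may jump, for example when a sheet of solid vanishes. But they have only countably many jumps, and $r(\cdot,x)$ is strictly increasing. By Fubini's theorem,
$$r(t,x)\text{ is a continuity point of }A(x,\cdot)\text{ and }K(x,\cdot)\text{ for almost every }(t,x).\tag{23}$$

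*Step 3: flow.* Fix $t$ such that (23) holds for almost every $x$. By Lemmas 3.2 and 4.1, every subsequence of $\Omega_\varepsilon(t)$ has a further subsequence with a permeability. By (22) and comparison, this permeability is $K(x,r(t,x))$. Lemma 4.2 then gives Darcy's law, whose solution on $\mathbb T$ is unique up to a constant in $p$. So $q_\varepsilon(t)\rightharpoonup q(t)$ with no further extraction. Dominated convergence gives weak convergence in space-time.

*Step 4: diffusive flux.* Pass to a subsequence such that $J_\varepsilon:=1_{Q_\varepsilon}\nabla u_\varepsilon\rightharpoonup J$ and $|J_\varepsilon|^2$ converges weakly to a finite measure $\mathfrak e$. In the situation of (22), fix $\xi$ and let $\phi^i_\varepsilon,\sigma^i_\varepsilon$ belong to $\Omega_\varepsilon^{r_i}$. Write $A_i=A(\cdot,r_i)$, and let $0\le\eta\in C_c^\infty(I\times O)$.

The function $\eta\phi^2_\varepsilon$ lies in $H^1(Q_\varepsilon)$, so it may be used in (2). The time-derivative term tends to zero. So does the drift term, since for smooth $\tilde u$ it equals, up to sign,
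$$\int(u_\varepsilon-\tilde u)\,q_\varepsilon\cdot\nabla(\eta\phi^2_\varepsilon)-\int\eta\phi^2_\varepsilon\,q_\varepsilon\cdot\nabla\tilde u=O(\|u-\tilde u\|_\infty)+o(1).$$
Therefore $\int\eta J_\varepsilon\cdot\sigma^2_\varepsilon\to\int\eta J\cdot\xi$.

Next, $\int\eta\,(u_\varepsilon-u)\,dt$ is a small sequence on $\Omega^{r_1}_\varepsilon$. Testing $\sigma^1_\varepsilon$ with it gives $\int\eta J_\varepsilon\cdot\sigma_\varepsilon^1\to\int\eta\,\nabla u\cdot A_1\xi$. Subtracting and using (11), we find
$$\Big|\int\eta\,(J-A_1\nabla u)\cdot\xi\Big|^2\le\int\eta\,d\mathfrak e\ \int\eta\,\xi\cdot(A_2-A_1)\xi.$$
By differentiation of measures,
$$|(J-A_1\nabla u)\cdot\xi|^2\le\mathfrak e_{\rm ac}\;\xi\cdot(A_2-A_1)\xi\quad\text{almost everywhere on }\{r_1<r<r_2\},$$
where $\mathfrak e_{\rm ac}$ is the Lebesgue density of $\mathfrak e$. Let $r_1,r_2\to r(t,x)$ through rationals and use (23). This gives $J=A(x,r)\nabla u$.

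We can now pass to the limit in (2). We obtain (4) with $g_m$ in place of $g$.

*Step 5: undersaturation.* By (14), $\Theta\ge c_1$ and $0\le\partial_t\Theta\le C_1g_m(u)$. The function $v=k(t)-u$ satisfies $v(0)\le0$ and
$$\partial_t(\Theta v)-\operatorname{div}(A\nabla v-vq)=\partial_t(\Theta k).$$
Where $v>0$ we have $g_m(u)\le g(k)$, because $m<k$. There, by the choice of $\lambda$,
$$\partial_t(\Theta k)\le-c_1\lambda(k-L)+MC_1g(k)\le0.$$

Take $\beta(s)=s_+^3$ and test with $\beta'(v_h)\zeta(t)$, as in Lemma 5.1. The computation (16), with weight $\Theta$, produces the term $\int G(v_h)\zeta\,\partial_t\Theta\ge0$ in place of the wall term. Letting $h\to0$, we obtain for almost every $t$
$$\int_{\mathbb T}\Theta\,v_+^3(t)\le\int_0^t\!\!\int_{\mathbb T}3v_+^2\,\partial_t(\Theta k)\le0.$$
So $u\ge k>m$, and $g_m(u)=g(u)$. ∎

## 8. Proofs of the main results

**Claim.** *For small $\varepsilon$, every $m$-solution on every interval $[0,T']\subset[0,T]$ satisfies $u_\varepsilon\ge m'$.*

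Suppose not. Then along a sequence $\varepsilon\to0$ there are points $z_\varepsilon\to(t,x)$ with $u_\varepsilon(z_\varepsilon)<m'$. By Proposition 5.3(a), $t>0$. Apply Theorem B(i) and Proposition 7.1 to the restrictions to $[0,t']$, where $t'<t$. Along a subsequence, $u_\varepsilon\ge k(T)-o(1)$ there. For $t'$ close to $t$, this contradicts Proposition 5.3(b). The claim follows.

**Proof of Theorem A.** By the claim, the $m$-solution of Proposition 6.2 is a solution when $\varepsilon$ is small. Conversely, every solution is an $\tilde m$-solution for some $\tilde m>L$. So Proposition 6.3 applies to it, and the two viscosity inequalities at a point of differentiability give (3). ∎

**Proof of Theorem B(ii).** By Proposition 7.1, it suffices to show that for small $\varepsilon$ every solution satisfies $u_\varepsilon\ge m'$. Let $T_1\in[0,T]$ be maximal such that $u_\varepsilon\ge m'$ on $Q_\varepsilon\cap\{t<T_1\}$, and suppose $T_1<T$.

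The solution is an $\tilde m$-solution, so (19) holds with constants $\tilde C,\tilde\delta$ depending on $\tilde m$. Since $u^0\ge m'$, it gives, for $t\ge T_1$ and every $\rho\le1$,
$$(m'-u_\varepsilon(t,x))_+\le\tilde C\big(\sqrt{t-T_1}/\rho+\rho^{\tilde\delta}\big).$$
Hence $u_\varepsilon\ge m$ up to some time $T_2>T_1$. On $[0,T_2]$ the solution is then an $m$-solution, so the claim gives $u_\varepsilon\ge m'$ there. This contradicts the maximality of $T_1$. ∎

**Proof of Corollary C.** Let $P$ be connected, open, periodic and Lipschitz. Then $\varepsilon P$ satisfies (H2), because $\partial P$ is covered in each cell by finitely many Lipschitz graphs.

By the cone condition, each point of $P$ is joined to the core $\{\operatorname{dist}(\cdot,P^c)\ge c\}$ by a segment of bounded length along which the distance to $P^c$ grows at least linearly. By connectedness, periodicity and compactness, core points at bounded distance are joined by curves of bounded length that stay uniformly away from $P^c$. Concatenating these curves gives (H1) for $\varepsilon P$.

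By Lemma 3.2, the sets $\varepsilon P_r$, where $P_r=P+B_r$, are admissible too. The cell solutions give $\phi_\varepsilon=\varepsilon\phi(x/\varepsilon)$, $w_\varepsilon=w(x/\varepsilon)$ and $\pi_\varepsilon=\varepsilon\pi(x/\varepsilon)$, for which the orthogonality conditions of Section 2 hold exactly. So the coefficients of $\varepsilon P_r$ are the cell coefficients.

In the locally periodic case, fix $0<s<r/2$, with $r+2s<R$ when there is flow. Near any point $x_0$, and for small $\varepsilon$,
$$\varepsilon P(x_0)_{r-s}\subset\Omega^r_\varepsilon\subset\varepsilon P(x_0)_{r+s}.$$
By Lemma 4.1 and the continuity of $S^0$, the coefficients at $(x,r)$ lie between the cell coefficients of $P(x)_{r-2s}$ and $P(x)_{r+2s}$. Letting $s\to0$, we see that for almost every $x$ they equal the cell coefficients of $P(x)_r$ for all but countably many $r$. Since $r(\cdot,x)$ is strictly increasing, the corollary follows. ∎
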